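\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\hM}{\widehat{\mathbf{M}}}
\newcommand{\MLE}{\widehat{\mathbf{M}}_{\textsf{\tiny MLE}}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
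\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fro}[1]{\|#1\|_{\rm F}}
\newcommand{\op}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of the Minimax Rate for Low-rank Gaussian Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matrix-valued data often come from a mixture of populations whose means have low rank. For the symmetric two-component low-rank Gaussian mixture model (LrMM), Lyu and Xia identified the minimax rate of estimating the mean and showed that the maximum likelihood estimator attains it up to a logarithmic factor. Their proof splits into two regimes of the sample size and uses different parts of empirical process theory in each. We give a short proof that treats all sample sizes and signal strengths together. The likelihood ratio is an entire function of the parameter, so its supremum is controlled by its average over nearby complex matrices. That average is bounded by two explicit Gaussian integrals, one of which also gives the minimax lower bound. No covering, bracketing or chaining is needed. The argument removes the logarithmic factor and the restrictions on the signal strength. It also shows that one confidence level in the original statement needs correcting.
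\end{abstract}

\section{Introduction}\label{sec:intro}

The layers of a network and the scans in a brain imaging study are recorded as matrices. Such samples are often heterogeneous, and a common working assumption is that each subpopulation has a low-rank mean \citep{sun2019,jing2021}. \citet{lyu2023} isolated the simplest model of this kind and asked how accurately its mean can be estimated.\footnote{All references to statements and equations of that paper are to arXiv:2201.09040.}

In their \emph{low-rank Gaussian mixture model} (LrMM), one observes i.i.d.\ $d_1\times d_2$ matrices $\bX_1,\dots,\bX_n$ with density
\begin{equation}\label{eq:model}
p_{\bM}=\frac12\calN(\bM,\bI_{d_1}\otimes\bI_{d_2})+\frac12\calN(-\bM,\bI_{d_1}\otimes\bI_{d_2}).
\end{equation}
The sign of $\bM$ is not identifiable, so the loss is $\ell(\hM,\bM)=\min_{\pm}\fro{\hM\pm\bM}$. For $1\le r\le\min\{d_1,d_2\}$ and a \emph{signal strength} $\lambda>0$, the parameter space is
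\[
\calM(r,\lambda)=\big\{\bM\in\RR^{d_1\times d_2}:\ \rank(\bM)=r,\ \ \lambda/\kappa\le\sigma_r(\bM)\le\sigma_1(\bM)\le\kappa\lambda\big\}.
\]
Here $\sigma_j$ is the $j$th largest singular value, and the fixed constant $\kappa>1$ makes the condition $\sigma_r\asymp\sigma_1\asymp\lambda$ explicit. We write $d=\max\{d_1,d_2\}$ and use $\op{\cdot}$ for the operator norm. We do not need $d_1\asymp d_2$ or $r\ll d$.

Without a rank constraint, (\ref{eq:model}) is the symmetric Gaussian mixture whose minimax rate was found by \citet{wu2019}. The main result of \citet{lyu2023} is the low-rank counterpart,
\begin{equation}\label{eq:rate}
\inf_{\hM}\ \sup_{\bM\in\calM(r,\lambda)}\EE\,\ell(\hM,\bM)\ \asymp\ \psi_n:=\min\left\{\sqrt{\frac{dr}{n}}+\frac1\lambda\sqrt{\frac dn},\ \lambda\sqrt r\right\}.
\end{equation}
Their Theorem 1 gives the upper bound for the maximum likelihood estimator (MLE), with an extra factor $\sqrt{\log(nd)}$ and some restrictions on $\lambda$. For $n>dr\log(nd)$ the proof combines a bracketing entropy bound, a rate theorem of \citet{geer2000} and a total variation bound of \citet{davies2021}. For smaller $n$ it uses a separate bound on the Kullback--Leibler (KL) divergence, symmetrization, contraction and the inequality of \citet{adamczak2008}. Their Theorem 2 gives the lower bound, from a packing of the Grassmannian, a KL estimate of \citet{wu2019} and Fano's inequality.

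Our contribution is a short proof of both halves of (\ref{eq:rate}), with no logarithmic factor. The difficulty in analysing the MLE is to pass from one alternative to all alternatives at once. We do this by letting the parameter be complex. The $2/3$ power of the modulus of the likelihood ratio is at most its average over a complex ball, and expectation commutes with averaging. The only cost is a volume ratio $e^{O(dr)}$, which depends on neither $n$ nor $\lambda$. Apart from elementary inequalities, we quote two textbook facts: the subharmonicity of $|f|^\gamma$ for holomorphic $f$, and the expected operator norm of a Gaussian matrix. The paper of Lyu and Xia also studies a spectral estimator and computational hardness. Those are separate results, which we neither use nor reprove.

Several parts of the argument have a history. Bounding fractional moments of likelihood ratios by the Hellinger affinity, and summing over shells around the truth, is the classical method of \citet{lecam1973}, \citet{ibragimov1981} and \citet{wong1995}. Bounding the maximum of a random analytic function by an average is standard in complex analysis \citep{hough2009}, and \citet{polyanskiy2020} applied complex analysis to mixture likelihoods in order to count atoms. The moment-tensor expansion in our Lemma~\ref{lem:chi} follows \citet{bandeira2020} and \citet{doss2023}. For real, bounded means, the orders of magnitude in Lemmas~\ref{lem:aff} and~\ref{lem:chi} are known from \citet{doss2023}, and \citet{davies2021} bound the total variation distance from below for arbitrary means. Our lower bound is an instance of the $\chi^2$ form of Fano's method \citep{chen2016}. More recently, \citet{hundrieser2026} and \citet{wang2026} removed logarithms from Hellinger rates of Gaussian mixture MLEs in fixed dimension by sharpening bracketing bounds, while the bracketing analysis of \citet{nguyen2026} for finite mixtures keeps a logarithm. We have not found in earlier work the product bound of Lemma~\ref{lem:aff}, or the use of complex averaging in place of entropy to bound the error of an MLE.

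Section~\ref{sec:MLE} states three lemmas and the two theorems, and compares them with the original statements. Section~\ref{sec:discuss} contains closing comments. The theorems are proved in Appendix~\ref{app:main} and the lemmas in Appendix~\ref{app:lemmas}.

\section{Maximum likelihood and the minimax rate}\label{sec:MLE}

Let $\phi$ be the standard normal density on $\RR^{d_1\times d_2}$. For complex matrices put $\ip{\bW}{\bW'}=\sum_{j,k}W_{jk}W'_{jk}$, without conjugation, so that $\fro{\bW}^2=\ip{\bW}{\overline{\bW}}$. The formula
\begin{equation}\label{eq:density}
p_{\bW}(\bX)=\phi(\bX)\,e^{-\ip{\bW}{\bW}/2}\cosh\ip{\bW}{\bX}
\end{equation}
agrees with (\ref{eq:model}) for real $\bW$ and defines $p_\bW$ for every $\bW\in\CC^{d_1\times d_2}$. If $\bM$ is the true parameter, the likelihood ratio
\[
L(\bW)=\prod_{i=1}^n\frac{p_\bW(\bX_i)}{p_\bM(\bX_i)}
\]
is an even, entire function of $\bW$. We denote by $\MLE$ any measurable maximizer of the likelihood over the compact set $\calM(r,\lambda)$. Thus $L(\MLE)\ge1$ when $\bM\in\calM(r,\lambda)$.

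The statistical separation between two real matrices is measured by
\[
\Delta(\bA,\bM)=\ell^2(\bA,\bM)\,\min\big\{1,\ \fro{\bA}^2+\fro{\bM}^2\big\}.
\]
The Hellinger distance is bounded, which is why the original proof switches to the KL divergence when the error exceeds one. The logarithm of the affinity is unbounded, so the following lemma serves in both regimes.

\begin{lemma}[Upper bound on the Hellinger affinity]\label{lem:aff}
For all real $\bA$ and $\bM$,
\[
\int\sqrt{p_\bA p_\bM}\ \le\ 1-\big(1-e^{-\fro{\bA-\bM}^2/8}\big)\big(1-e^{-\fro{\bA+\bM}^2/8}\big)\ \le\ e^{-\Delta(\bA,\bM)/256}.
\]
\end{lemma}

The second lemma goes in the opposite direction and allows one parameter to be complex.

\begin{lemma}[Upper bound on the second moment]\label{lem:chi}
For all real $\bA$ and complex $\bW$,
\[
\int\frac{|p_\bW|^2}{p_\bA}\ \le\ \exp\Big(5\fro{\bW-\bA}^2\min\big\{1,\ \fro{\bA}^2+\fro{\bW}^2\big\}\Big).
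\]
\end{lemma}

The third lemma exchanges a supremum and an expectation.

\begin{lemma}[Maximal inequality for entire functions]\label{lem:max}
Let $F$ be a jointly measurable random entire function on $\CC^k$. Let $K$ be the open unit ball of a norm on the complex vector space $\CC^k$, and let $T$ be a nonempty subset of its closure. For all $\gamma,\tau>0$,
\[
\EE\sup_{w\in T}|F(w)|^\gamma\ \le\ (1+1/\tau)^{2k}\sup_{w\in T+\tau K}\EE|F(w)|^\gamma .
\]
\end{lemma}

Together they give the upper bound.

\begin{theorem}\label{thm:upper}
Let $\rank(\bM)\le r$, and let $\hM$ be any estimator with $\rank(\hM)\le r$ and $L(\hM)\ge1$. For $x\ge0$ set
\[
\eps_x=\sqrt{\frac{dr+x}{n}},\qquad t_x=200\left(\eps_x+\min\left\{\frac{\eps_x}{\fro{\bM}},\ \sqrt{\eps_x}\right\}\right),
\]
where $\eps_x/0=\infty$. Then $\PP\big(\ell(\hM,\bM)\ge t_x\big)\le e^{-x}$. In particular, for all $n$, $r$ and $\lambda$,
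\begin{equation}\label{eq:risk}
\sup_{\bM\in\calM(r,\lambda)}\EE\,\ell(\MLE,\bM)\le300\,\kappa\,\psi_n .
\end{equation}
\end{theorem}

To compare with Theorem 1 of \citet{lyu2023}, let $nd\ge2$ and take $x=4dr\log(nd)$. For every $\bM\in\calM(r,\lambda)$, with probability at least $1-(nd)^{-4dr}$,
\begin{equation}\label{eq:original}
\ell(\MLE,\bM)\le500\,\kappa\left(\sqrt{\frac{dr\log(nd)}{n}}+\frac1\lambda\sqrt{\frac{d\log(nd)}{n}}\right).
\end{equation}
This is the error bound in part (1) of that theorem, which assumes $n>dr\log(nd)$. Part (2) covers $n\le dr\log(nd)$ and $r^{-1/2}\lesssim\lambda\lesssim d^{1/2}$, with confidence $1-(nd)^{-4}$. There the first term of (\ref{eq:original}) dominates, so part (2) follows, without the condition $\lambda\lesssim d^{1/2}$. The bounds in expectation in both parts follow from (\ref{eq:risk}), without the logarithm and without any upper bound on $\lambda$.

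One clause cannot be recovered as printed. Part (1) states the failure probability as $\exp(-c\,d\log^2(nd))$. This follows from (\ref{eq:original}) when $r\gtrsim\log(nd)$, but for $r=1$ it is false for every estimator, as we show in Appendix~\ref{app:level}. The original proof itself gives a failure probability of order $\exp(-c\,dr\log(nd))$, in agreement with (\ref{eq:original}).

The matching lower bound is Theorem 2 of \citet{lyu2023}. We derive it from Lemma~\ref{lem:chi}.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$, depending only on $\kappa$, such that for all $n$, $r$ and $\lambda$,
\[
\inf_{\hM}\ \sup_{\bM\in\calM(r,\lambda)}\EE\,\ell(\hM,\bM)\ \ge\ c\,\psi_n .
\]
\end{theorem}

Theorems~\ref{thm:upper} and~\ref{thm:lower} prove (\ref{eq:rate}) and show that the MLE attains this rate in every regime.

\section{Discussion}\label{sec:discuss}

The rank constraint enters the upper bound only through the number of variables in a factorization $\bU\bV^\top$. No condition number is involved, and the estimator in Theorem~\ref{thm:upper} need not know $\lambda$. With $d_2=r=1$, the theorem applies to the MLE of the ordinary symmetric mixture in $\RR^d$. It then gives the rate in Theorem 2 of \citet{wu2019} for the MLE, without the logarithm and without bounds on the norm of the mean.

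We have not optimized the constants, and the argument says nothing about computing the MLE. Lemma~\ref{lem:max} does not depend on the model. Treating more than two components would require substitutes for Lemmas~\ref{lem:aff} and~\ref{lem:chi}, whose proofs use the form (\ref{eq:density}).

\begin{thebibliography}{99}
\small

\bibitem[Adamczak(2008)]{adamczak2008}
R.~Adamczak. A tail inequality for suprema of unbounded empirical processes with applications to Markov chains. \emph{Electron. J. Probab.}, 13:1000--1034, 2008.

\bibitem[Bandeira et~al.(2020)]{bandeira2020}
A.~S. Bandeira, J.~Niles-Weed, and P.~Rigollet. Optimal rates of estimation for multi-reference alignment. \emph{Math. Stat. Learn.}, 2:25--75, 2020.

\bibitem[Chen et~al.(2016)]{chen2016}
X.~Chen, A.~Guntuboyina, and Y.~Zhang. On Bayes risk lower bounds. \emph{J. Mach. Learn. Res.}, 17, 2016.

\bibitem[Davies et~al.(2021)]{davies2021}
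S.~Davies, A.~Mazumdar, S.~Pal, and C.~Rashtchian. Lower bounds on the total variation distance between mixtures of two Gaussians. arXiv:2109.01064, 2021.

\bibitem[Doss et~al.(2023)]{doss2023}
N.~Doss, Y.~Wu, P.~Yang, and H.~H. Zhou. Optimal estimation of high-dimensional Gaussian location mixtures. \emph{Ann. Statist.}, 51:62--95, 2023.

\bibitem[Hough et~al.(2009)]{hough2009}
J.~B. Hough, M.~Krishnapur, Y.~Peres, and B.~Vir\'ag. \emph{Zeros of Gaussian Analytic Functions and Determinantal Point Processes}. American Mathematical Society, 2009.

\bibitem[Hundrieser and Manole(2026)]{hundrieser2026}
S.~Hundrieser and T.~Manole. Minimax optimality of the NPMLE for Gaussian mixtures in Hellinger distance. arXiv:2610.30109, 2026.

\bibitem[Ibragimov and Has'minskii(1981)]{ibragimov1981}
I.~A. Ibragimov and R.~Z. Has'minskii. \emph{Statistical Estimation: Asymptotic Theory}. Springer, 1981.

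\bibitem[Jing et~al.(2021)]{jing2021}
B.-Y. Jing, T.~Li, Z.~Lyu, and D.~Xia. Community detection on mixture multilayer networks via regularized tensor decomposition. \emph{Ann. Statist.}, 49:3181--3205, 2021.

\bibitem[Le~Cam(1973)]{lecam1973}
L.~Le~Cam. Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.}, 1:38--53, 1973.

\bibitem[Lyu and Xia(2023)]{lyu2023}
Z.~Lyu and D.~Xia. Optimal estimation and computational limit of low-rank Gaussian mixtures. \emph{Ann. Statist.}, 51:646--667, 2023. arXiv:2201.09040.

\bibitem[Nguyen et~al.(2026)]{nguyen2026}
H.~Nguyen, D.~Le, A.~Rinaldo, and N.~Ho. On the geometry of separation in finite Gaussian mixtures. arXiv:2606.16179, 2026.

\bibitem[Polyanskiy and Wu(2020)]{polyanskiy2020}
Y.~Polyanskiy and Y.~Wu. Self-regularizing property of nonparametric maximum likelihood estimator in mixture models. arXiv:2008.08244, 2020.

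\bibitem[Rudin(1987)]{rudin1987}
W.~Rudin. \emph{Real and Complex Analysis}. McGraw-Hill, third edition, 1987.

\bibitem[Sun and Li(2019)]{sun2019}
W.~W. Sun and L.~Li. Dynamic tensor clustering. \emph{J. Amer. Statist. Assoc.}, 114:1894--1907, 2019.

\bibitem[van~de Geer(2000)]{geer2000}
S.~van~de Geer. \emph{Empirical Processes in M-Estimation}. Cambridge University Press, 2000.

\bibitem[Vershynin(2010)]{vershynin2010}
R.~Vershynin. Introduction to the non-asymptotic analysis of random matrices. arXiv:1011.3027, 2010.

\bibitem[Wang and Li(2026)]{wang2026}
X.~Wang and Z.~Li. Sharp Hellinger risk of the multivariate Gaussian NPMLE. arXiv:2611.31728, 2026.

\bibitem[Wong and Shen(1995)]{wong1995}
W.~H. Wong and X.~Shen. Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. \emph{Ann. Statist.}, 23:339--362, 1995.

\bibitem[Wu and Zhou(2019)]{wu2019}
Y.~Wu and H.~H. Zhou. Randomly initialized EM algorithm for two-component Gaussian mixture achieves near optimality in $O(\sqrt n)$ iterations. arXiv:1908.10935, 2019.

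\end{thebibliography}

\appendix

\section{Proofs of the main results}\label{app:main}

\subsection{Proof of Theorem~\ref{thm:upper}}

\subsubsection*{Step 1: One complex parameter}
Let $\bA$ be real and write $\Delta=\Delta(\bA,\bM)$ and $S^2=\fro{\bA}^2+\fro{\bM}^2$. Note that $\ell(\bA,\bM)\le S$. Let $\bW$ be complex with $\fro{\bW-\bA}\le\ell(\bA,\bM)/100$, so that $\fro{\bA}^2+\fro{\bW}^2\le3S^2$. By H\"older's inequality and Lemmas~\ref{lem:aff} and~\ref{lem:chi},
\[
\int p_\bM^{1/3}|p_\bW|^{2/3}
\le\left(\int\sqrt{p_\bA p_\bM}\right)^{2/3}\left(\int\frac{|p_\bW|^2}{p_\bA}\right)^{1/3}
\le\exp\left(-\frac{\Delta}{384}+\frac{\Delta}{2000}\right)\le e^{-\Delta/500}.
\]
Since the observations are independent,
\begin{equation}\label{eq:point}
\EE|L(\bW)|^{2/3}\le e^{-n\Delta(\bA,\bM)/500}.
\end{equation}

\subsubsection*{Step 2: One shell}
For $t>0$ let
\[
\calS(t)=\big\{\bA\in\RR^{d_1\times d_2}:\ \rank(\bA)\le r,\ \ t\le\ell(\bA,\bM)=\fro{\bA-\bM}\le2t\big\}.
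\]
If $\bA\in\calS(t)$, then $\bA-\bM$ has rank at most $2r$. Its singular value decomposition, padded with zero columns, gives
\[
\bA=\bM+2t\,\bU\bV^\top,\qquad \bU\in\RR^{d_1\times2r},\quad\bV\in\RR^{d_2\times2r},\quad\op{\bU}\le1,\quad\fro{\bV}\le1 .
\]
Let $T$ be the set of all such pairs $(\bU,\bV)$ as $\bA$ ranges over $\calS(t)$. We view $T$ as a subset of $\CC^k$, where $k=2r(d_1+d_2)\le4dr$, with the norm $\max\{\op{\bU},\fro{\bV}\}$. We apply Lemma~\ref{lem:max} to the entire function $F(\bU,\bV)=L(\bM+2t\,\bU\bV^\top)$, with $\gamma=2/3$ and $\tau=1/600$.

If $(\bU',\bV')$ is within $\tau$ of $(\bU,\bV)\in T$ in this norm, then $\fro{\bU'\bV'^\top-\bU\bV^\top}\le2\tau+\tau^2\le3\tau$. Hence $\bW=\bM+2t\,\bU'\bV'^\top$ is within $6\tau t=t/100$ of a matrix $\bA\in\calS(t)$, and (\ref{eq:point}) applies. Since $601^{2k}\le e^{52dr}$, Markov's inequality and Lemma~\ref{lem:max} give
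\begin{equation}\label{eq:shell}
\PP\Big(\sup_{\calS(t)}L\ge1\Big)\le\EE\sup_T|F|^{2/3}\le\exp\Big(52dr-\frac n{500}\inf_{\bA\in\calS(t)}\Delta(\bA,\bM)\Big).
\end{equation}

\subsubsection*{Step 3: Summation}
If $\ell(\hM,\bM)\ge t_x$, then $\hM$ or $-\hM$ lies in $\calS(2^jt_x)$ for some integer $j\ge0$, and $L(\pm\hM)\ge1$. For $\bA\in\calS(2^jt_x)$ we have $S\ge\max\{\fro{\bM},t_x\}$. By the definition of $t_x$,
\[
\Delta(\bA,\bM)\ge4^j\min\Big\{t_x^2,\ \max\{t_x^2\fro{\bM}^2,\,t_x^4\}\Big\}\ge4^j\,200^2\,\eps_x^2 .
\]
Summing (\ref{eq:shell}) over $j$ yields
\[
\PP\big(\ell(\hM,\bM)\ge t_x\big)\le\sum_{j\ge0}\exp\big(52dr-80\cdot4^j(dr+x)\big)\le e^{-x}\sum_{j\ge0}e^{-28\cdot4^j}\le e^{-x}.
\]
Since $t_x^2\le(1+x)t_0^2$, integrating this tail gives $\EE\,\ell^2(\hM,\bM)\le2t_0^2$. For $\bM\in\calM(r,\lambda)$ we have $\fro{\bM}\ge\lambda\sqrt r/\kappa$, and so $t_0\le200\kappa\big(\sqrt{dr/n}+\lambda^{-1}\sqrt{d/n}\big)$. Also $\ell(\MLE,\bM)\le2\kappa\lambda\sqrt r$ always holds. These two bounds give (\ref{eq:risk}). \qed

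\subsection{Proof of Theorem~\ref{thm:lower}}

After transposing if necessary, assume $d_1=d$. Let $\bJ$ be the $d_1\times d_2$ matrix whose first $r$ diagonal entries are one and whose other entries are zero. Let $\bG$ have independent $\calN(0,1)$ entries in its first $r$ columns and zeros elsewhere. Set $N=dr$, $\theta=\lambda\sqrt r$ and
\[
\delta=\min\left\{(1-\kappa^{-1})\theta,\ \frac{\sqrt{N/n}}{5\min\{1,\theta\}}\right\},\qquad
\bM_0=\lambda\bJ,\qquad\bM_\bG=\bM_0+\frac{\delta}{4\sqrt N}\,\bG .
\]
Then $\delta\ge\min\{1-\kappa^{-1},1/10\}\,\psi_n$.

A $d\times r$ standard Gaussian matrix has expected operator norm at most $\sqrt d+\sqrt r$ \citep[Theorem 5.32]{vershynin2010}. So the event $\calG=\{\op{\bG}\le4\sqrt d\}$ has probability at least $1/2$. On $\calG$ we have $\op{\bM_\bG-\bM_0}\le(1-\kappa^{-1})\lambda$, and Weyl's inequality gives $\bM_\bG\in\calM(r,\lambda)$. On $\calG$ we also have $\fro{\bM_\bG-\bM_0}\le\delta\le\theta$, so Lemma~\ref{lem:chi} gives
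\begin{equation}\label{eq:second}
\left(\int\frac{p_{\bM_\bG}^2}{p_{\bM_0}}\right)^n\le\exp\big(25n\delta^2\min\{1,\theta^2\}\big)\le e^N .
\end{equation}

Let $\PP$ be the joint law of $\bG$ and a sample from $p_{\bM_\bG}$. Let $\QQ$ be the joint law of $\bG$ and an independent sample from $p_{\bM_0}$. Fix an estimator $\hM$, put $\eta=1/150$, and let $\calE=\calG\cap\{\ell(\hM,\bM_\bG)\le\eta\delta/4\}$. The density of the $N$ random entries of $\bG$ is at most $(2\pi)^{-N/2}$. Hence, for any fixed matrix $\bB$,
\[
\QQ\big(\fro{\bG-\bB}\le\eta\sqrt N\big)\le e^{N/2}\,\EE\,e^{-\fro{\bG-\bB}^2/(2\eta^2)}\le(\sqrt e\,\eta)^N .
\]
Under $\QQ$ the estimator is independent of $\bG$. Taking $\bB=4\sqrt N(\pm\hM-\bM_0)/\delta$ therefore gives $\QQ(\calE)\le2(\sqrt e\,\eta)^N$. By the Cauchy--Schwarz inequality and (\ref{eq:second}),
\[
\PP(\calE)^2\le e^N\,\QQ(\calE)\le2(e^{3/2}\eta)^N\le1/16 .
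\]
Thus $\PP(\calG\setminus\calE)\ge1/4$. On $\calG\setminus\calE$ the parameter lies in $\calM(r,\lambda)$ and the loss exceeds $\delta/600$. The maximum risk of $\hM$ is therefore at least $\delta/2400$. \qed

\subsection{The confidence level in the original statement}\label{app:level}

Fix $d_1=d_2=d$ and $r=\lambda=1$, and let $C,c>0$ be arbitrary. Put $t=C\sqrt{d\log(nd)/n}$ and $q=\exp(-c\,d\log^2(nd))$. Suppose that, for all large $n$, some estimator satisfies $\ell(\hM,\bM)<t$ with probability at least $1-q$ for every $\bM\in\calM(1,1)$.

For large $n$, both $\bM_0=\bJ$ and $\bM_1=(1+2t)\bJ$ lie in $\calM(1,1)$, and $\ell(\bM_0,\bM_1)=2t$. By the triangle inequality for $\ell$, the event $\{\ell(\hM,\bM_0)\ge t\}$ has probability at least $1-q$ under $\bM_1$. It has probability at most $q$ under $\bM_0$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:chi} give
\[
(1-q)^2\le e^{20nt^2}q=\exp\big(20C^2d\log(nd)-c\,d\log^2(nd)\big).
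\]
As $n\to\infty$ the left side tends to one and the right side to zero, a contradiction. \qed

\section{Proofs of the technical lemmas}\label{app:lemmas}

Below, $\bZ$ has density $\phi$. We use $\EE e^{\ip{\bW}{\bZ}}=e^{\ip{\bW}{\bW}/2}$, which holds for all complex $\bW$.

\subsection{Proof of Lemma~\ref{lem:aff}}

Put $a=\fro{\bA-\bM}^2/8$ and $b=\fro{\bA+\bM}^2/8$, so that $a+b=(\fro{\bA}^2+\fro{\bM}^2)/4$. Let
\[
P=\cosh\tfrac12\ip{\bA-\bM}{\bZ},\qquad Q=\cosh\tfrac12\ip{\bA+\bM}{\bZ}.
\]
Then $P,Q\ge1$, $\EE P=e^a$ and $\EE Q=e^b$. The addition formulas for $\cosh$ give
\[
\cosh\ip{\bA}{\bZ}\cosh\ip{\bM}{\bZ}=P^2+Q^2-1=(P+Q-1)^2-2(P-1)(Q-1)\le(P+Q-1)^2 .
\]
Hence, by (\ref{eq:density}),
\[
\int\sqrt{p_\bA p_\bM}\le e^{-a-b}\,\EE(P+Q-1)=e^{-a}+e^{-b}-e^{-a-b}=1-(1-e^{-a})(1-e^{-b}).
\]
This is the first inequality.

For the second, assume by symmetry that $a\le b$. Then $a=\ell^2(\bA,\bM)/8$ and $b\ge(\fro{\bA}^2+\fro{\bM}^2)/8$, so $a\min\{1,b\}\ge\Delta(\bA,\bM)/64$. If $a\le1$, the inequality $1-e^{-s}\ge0.6\min\{1,s\}$ for $s\ge0$ bounds the last display by $1-0.36\,a\min\{1,b\}$. If $a>1$, that display is at most $2e^{-a}\le e^{-a/4}$. In both cases it is at most $e^{-a\min\{1,b\}/4}$. \qed

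\subsection{Proof of Lemma~\ref{lem:chi}}

Let $\phi_\bW(\bX)=\phi(\bX)e^{\ip{\bW}{\bX}-\ip{\bW}{\bW}/2}$, so that $p_\bW=(\phi_\bW+\phi_{-\bW})/2$. For complex $\bW$ and $\bW'$,
\begin{equation}\label{eq:kernel}
\int p_\bW=1,\qquad\int\frac{\phi_\bW\,\overline{\phi_{\bW'}}}{\phi}=e^{\ip{\bW}{\overline{\bW'}}},\qquad
\int\frac{p_\bW\,\overline{p_{\bW'}}}{\phi}=\cosh\ip{\bW}{\overline{\bW'}}.
\end{equation}
By the Cauchy--Schwarz inequality, $2|p_\bW|^2/p_\bA\le|\phi_\bW|^2/\phi_\bA+|\phi_{-\bW}|^2/\phi_{-\bA}$ pointwise. Translating the variable of integration by $\pm\bA$ and using (\ref{eq:kernel}), we get
\[
\int\frac{|p_\bW|^2}{p_\bA}\le\int\frac{|\phi_{\bW-\bA}|^2}{\phi}=e^{\fro{\bW-\bA}^2}.
\]
This proves the lemma when $R^2:=\fro{\bA}^2+\fro{\bW}^2\ge1$.

If $R<1$, then $p_\bA\ge e^{-1/2}\phi$. Using (\ref{eq:kernel}) and the power series of $\cosh$,
\[
\int\frac{|p_\bW|^2}{p_\bA}-1=\int\frac{|p_\bW-p_\bA|^2}{p_\bA}\le\sqrt e\int\frac{|p_\bW-p_\bA|^2}{\phi}
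=\sqrt e\sum_{j=2,4,\dots}\frac{\fro{\bW^{\otimes j}-\bA^{\otimes j}}^2}{j!}.
\]
Replacing one factor at a time gives $\fro{\bW^{\otimes j}-\bA^{\otimes j}}\le jR^{j-1}\fro{\bW-\bA}\le jR\fro{\bW-\bA}$. Since $\sum_{j=2,4,\dots}j^2/j!=e$ and $e^{3/2}<5$, the right side is at most $5R^2\fro{\bW-\bA}^2$. The lemma follows from $1+s\le e^s$. \qed

\subsection{Proof of Lemma~\ref{lem:max}}

If $f$ is an entire function of one variable and $\gamma>0$, then $|f|^\gamma$ is subharmonic \citep[Theorem 17.3]{rudin1987}. Applied to $f(\zeta)=F(w+\zeta h)$, where $w,h\in\CC^k$, this gives
\[
|F(w)|^\gamma\le\frac1{2\pi}\int_0^{2\pi}|F(w+e^{is}h)|^\gamma\,ds .
\]
Average over $h\in\tau K$. The set $\tau K$ and Lebesgue measure are both invariant under $h\mapsto e^{is}h$, so for every $w\in T$,
\[
|F(w)|^\gamma\le\frac1{\vol(\tau K)}\int_{w+\tau K}|F|^\gamma\le\frac1{\vol(\tau K)}\int_{T+\tau K}|F|^\gamma .
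\]
The right side does not depend on $w$. Take the supremum over $T$ and then the expectation, using Tonelli's theorem. The open set $T+\tau K$ lies in $(1+\tau)K$, and $\CC^k$ has real dimension $2k$. Hence $\vol(T+\tau K)/\vol(\tau K)\le(1+1/\tau)^{2k}$, which proves the lemma. \qed

\end{document}
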